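# Spacing of Transmission and Reflection Maxima at Finite Modal Overlap in Chaotic Reverberation Chambers

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Schroeder–Kuttruff relation links the spacing of transmission maxima to the decay time $\tau$ of a cavity. It assumes Gaussian fields, that is, infinite modal overlap $d$. For the random matrix model of a chaotic chamber with two antennas of arbitrary couplings $T_1,T_2$, we prove that the density of maxima has a complete asymptotic expansion in $1/d$. The first correction is obtained in closed form. Numerically,

$$\frac1{\tau\langle\delta f_{\max}\rangle}=3.53\left[1-\frac{0.418+0.0395\,(T_1+T_2)}{d}+O(d^{-2})\right].$$

The corresponding law is derived for the reflection. With no free parameter, the correction accounts for most of the excess spacing reported by Kuhl *et al.* at their lowest overlaps.

## I. Introduction

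Compatibility tests in reverberation chambers rely on a Gaussian model of the field. The same model describes Ericson fluctuations in nuclei and the response of large rooms. It becomes exact only when infinitely many resonances overlap.

Kuhl, Legrand, Mortessagne, Oubaha and Richter [1] measured a chaotic chamber for $1<d<150$. They compared the distributions of reflection and transmission with random matrix theory (RMT) numerics. They also tested the Schroeder–Kuttruff relation [2] in the form $\langle\delta f_{\max}\rangle=(2\sqrt3\,\tau)^{-1}$, and proposed counting maxima to estimate the quality factor. In their lowest band the measured spacing exceeds this prediction by up to 48%.

The distributions at a single frequency are known exactly [3], [4], and Köhnes and Guhr have recently obtained the first correction to the Gaussian limit [5]. These results do not determine the density of maxima, which involves two frequency derivatives of the amplitude. Existing counting formulas [2], [6], [7] rest on Gaussian statistics. For finite overlap, the closest work is a formula fitted to data by Dietz, Richter and Samajdar [8]. We know of no derivation from RMT.

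Here we give one, with a proven remainder. We combine an Edgeworth expansion with the Kac–Rice formula, as has been done for cosmological fields [9] and random trigonometric polynomials [10].

## II. Effective Hamiltonian and Impedance Fluctuations

Let $H$ be an $N\times N$ matrix from the Gaussian Orthogonal Ensemble (GOE), with weight $e^{-N\operatorname{tr}H^2/4}$ and central level spacing $\Delta=\pi/N$. Let $V$ be an independent $N\times2$ matrix with independent centred Gaussian entries of variance $2/N$. For positive coupling strengths $\kappa=\operatorname{diag}(\kappa_1,\kappa_2)$ and uniform absorption $\Gamma=1/\tau$,

$$S=1-i\sqrt\kappa\,V^T\frac1{E+i\Gamma/2-H_{\rm eff}}V\sqrt\kappa,\qquad H_{\rm eff}=H-\frac i2V\kappa V^T.\tag{1}$$

The antenna couplings are $T_c=4g_c(1-g_c)$ with $g_c=\kappa_c/(1+\kappa_c)$, and the overlap is $d=\Gamma/\Delta$. We read $E$ as an angular frequency and write $\Delta_f=\Delta/2\pi$. Put

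$$\gamma=2\pi d=\frac1{\tau\Delta_f},\qquad \epsilon=\frac2{\sqrt\gamma},\qquad x=\frac E\Gamma,\qquad \psi(y)=\frac1{1/2+iy}.$$

If $\Gamma y_n$ are the eigenvalues of $H$, then $S=2(1+\sqrt\kappa Z\sqrt\kappa)^{-1}-1$ with the impedance

$$Z(x)=\frac2\gamma\sum_nv_nv_n^T\,\psi(y_n-x)=:1+\epsilon\begin{pmatrix}b_1&a\\a&b_2\end{pmatrix}.\tag{2}$$

The $v_n\in\mathbb R^2$ are independent standard Gaussian vectors, independent of the levels.

The transmission $T=|S_{21}|^2$ is proportional to $u=|F|^2$, where

$$F=\frac a{(1+\epsilon g_1b_1)(1+\epsilon g_2b_2)-\epsilon^2g_1g_2a^2}.\tag{3}$$

For the reflection $R=|S_{11}|^2$ we have

$$S_{11}=\frac{1-\kappa_1(1+\zeta)}{1+\kappa_1(1+\zeta)},\qquad \zeta=\epsilon b_1-\frac{\epsilon^2g_2a^2}{1+\epsilon g_2b_2}.$$

If $T_1<1$ and $\zeta$ is small, expanding $\log S_{11}$ shows that $\log R$ is an affine function of $u=\operatorname{Re}F$, where now

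$$\epsilon F=\zeta+\alpha\zeta^2+\tfrac13\alpha(1+4\alpha)\zeta^3+\dots,\qquad\alpha=\frac{\kappa_1^2}{1-\kappa_1^2}.\tag{4}$$

If $T_1=1$, then $R$ is proportional to $u=|F|^2$ with $\epsilon F=\zeta/(1+\zeta/2)$. In all three cases we must count the zeros of $u'$.

We count in a fixed window $x\in W=[0,\ell]$. The average spacing $\langle\delta f_{\max}\rangle$ is the bandwidth $\ell/(2\pi\tau)$ divided by the mean number of maxima in $W$.

As usual in RMT, $N$ is taken large first. Each estimate holds for large $\gamma$ and all $N\ge N_0(\gamma)$, with constants $c,C$ independent of both. *Negligible* means smaller than every power of $1/\gamma$.

## III. Preparatory Estimates

### A. Fluctuations of the Levels

Define $Y(x)=\sum_n\psi(y_n-x)-\gamma/2$. Let $U$ be any fixed open rectangle around $W$, symmetric about the real axis, with closure in $|\operatorname{Im}x|<1/2$. Put $\|Y\|=\sup_U|Y|$.

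Suppose $\phi$ is rational, vanishes at infinity and has poles only at $\pm i/2$. Partial fractions give

$$\sum_n\phi(y_n-x)=d\ \mathrm{p.v.}\!\int\phi\,dy+\big(\text{a linear form in }Y,\bar Y\text{ and their derivatives at }x\big).\tag{5}$$

**Lemma 1.** *All moments of $\|Y\|$ are bounded uniformly for $1\le\gamma\le\sqrt N$. The mean of any monomial in $Y(x)$, $\overline{Y(x)}$ and their derivatives has an asymptotic series in $1/\gamma$, with coefficients independent of $x$. Up to errors $O(1/\gamma)$, also after differentiation,*

$$\langle Y\rangle=0,\qquad\langle Y(x)Y(x')\rangle=0,\qquad\langle Y(x)\overline{Y(x')}\rangle=\int_0^\infty2t\,e^{-t+i(x-x')t}dt.\tag{6}$$

*Proof.* Let $s_N(z)=N^{-1}\operatorname{tr}(H-z)^{-1}$, and let $s_\infty(z)=i+O(|z|)$ be its semicircle limit. Bourgade, Mody and Pain [11, Theorem 1.1 and Remark 1.3] prove

$$\langle|s_N-s_\infty|^q\rangle\le(Cq)^{q/2}(N\operatorname{Im}z)^{-q}$$

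for $q\ge1$, $|\operatorname{Re}z|\le2$ and $0<\operatorname{Im}z\le c$. Since $Y=-\frac{i\gamma}2(s_N(z)-i)$ at $z=\Gamma(x+i/2)$, the moments of $Y(x)$ are bounded. Cauchy's formula extends the bound to $\|Y\|$.

Let $\mathcal F$ be a monomial in values of $Y,\bar Y$ and their derivatives. Integrating $\sum_n\psi(y_n-x)\,\partial_{y_n}\mathcal F$ by parts against the GOE eigenvalue density gives the loop equation

$$\big\langle(\gamma Y+Y^2-iY')(x)\,\mathcal F\big\rangle=-2i\Big\langle\sum_n\psi(y_n-x)\,\partial_{y_n}\mathcal F\Big\rangle+O(\gamma^3/N).$$

It may be differentiated in $x$. Apply (5) on the right and divide by $\gamma$. Each moment then equals a combination of moments of degree lower by two, plus $1/\gamma$ times other moments. Induction on the order and the degree gives the series. The choices $\mathcal F=1,\ Y(x'),\ \overline{Y(x')}$ give (6). ∎

### B. A Bound on the Number of Extrema

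Let $\mathbf a(x)\in\mathbb C^9=\mathbb R^{18}$ collect $a,b_1,b_2$ and their first two derivatives. Given the levels, it is quadratic in Gaussian variables and has mean square $O(1+\|Y\|^2)$. By Lemma 1 on a larger rectangle and Cauchy's formula, $\sup_U|\mathbf a|$ has bounded moments of all orders.

For $\xi\in\mathbb R^{18}$, up to an additive constant,

$$\xi\cdot\mathbf a(x)=\sum_nv_n^T\Xi_nv_n,\qquad \Xi_n=\frac{\gamma^{-1/2}P_\xi(y_n-x)}{[1+4(y_n-x)^2]^3}.$$

Here $\xi\mapsto P_\xi$ is a linear bijection onto the real symmetric $2\times2$ matrix polynomials of degree at most five. Up to the phase from the constant, the characteristic function given the levels is

$$\chi(\xi)=\prod_n\det(1-2i\Xi_n)^{-1/2}.\tag{7}$$

Let $\Omega_L$ be the event that each interval $[2jL,(2j+1)L]$, $j=1,\dots,6$, contains at least $c\gamma$ levels. For $L=1$, Weierstrass approximation of $(1+4y^2)\phi$ gives each indicator a minorant $\phi$ as in (5) with positive integral. Thus $\Omega_1$ holds whenever $\|Y\|/\gamma$ is small enough. Replacing $\gamma$ by $L\gamma$ in Lemma 1, we find that $\Omega_L$ fails with probability at most $C_q(L\gamma)^{-q}$, for every $q$ and $1\le L\le\sqrt N/\gamma$.

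On one of the six intervals $\|P_\xi(y-x)\|\ge c|\xi|$ throughout. Otherwise Lagrange interpolation through six small values would make all coefficients of $P_\xi$ small. Hence on $\Omega_L$

$$|\chi(\xi)|\le\left(1+\frac{c|\xi|^2}{\gamma L^{12}}\right)^{-c\gamma}.\tag{8}$$

By Fourier inversion, $\mathbf a(x)$ then has a continuous conditional density bounded by $CL^{108}$.

**Lemma 2.** *The number $\mathcal N$ of extrema of $T$ or $R$ in $W$ satisfies $\langle\mathcal N^2\rangle\le C\gamma^4$, uniformly in the couplings.*

*Proof.* The extrema are zeros of $h(x)=\Pi(\mathbf a(x))$, where $\Pi$ is the numerator of $T'$ or $R'$. It is a nonzero real polynomial of degree at most eight on $\mathbb R^{18}$, and we normalize its largest coefficient to one. The function $h$ is rational of degree $O(N)$, so $\mathcal N\le CN$. It continues analytically to $U$.

By the Remez inequality [12], the set $\{|\mathbf a|\le L,\ |\Pi|\le t\}$ has volume at most $CL^{18}t^{1/8}$. Let $2\le L\le L_*=\sqrt N/\gamma$ and $t=L^{-1040}$. Outside an event of probability $CL^{-4}$, the event $\Omega_L$ holds, $\sup_U|\mathbf a|\le L$, and $|h(0)|\ge t$. Then $\sup_U|h|\le CL^8$, and Jensen's formula gives $\mathcal N\le C\log L$.

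So $\mathcal N$ has an exponential tail up to $C\log L_*$. Larger values contribute at most $CN^2L_*^{-4}=C\gamma^4$ to $\langle\mathcal N^2\rangle$. ∎

## IV. Results

Define

$$I_k=\int_{-\infty}^\infty\frac{w^k\,dw}{(w^4-8w+12)^{3/2}},\qquad n_0=12(I_0+I_1),\qquad\lambda=\frac{5I_0-I_1}{18(I_0+I_1)}.\tag{9}$$

Quadrature by hand gives $I_0\approx0.1585$ and $I_1\approx0.1356$, so $n_0\approx3.53$ and $\lambda\approx0.124$.

**Theorem.** *In the model (1), $(\tau\langle\delta f_{\max}\rangle)^{-1}$ has an asymptotic expansion to all orders in $1/d$, both for $T$ and for $R$. For the transmission, uniformly in the couplings,*

$$\frac1{\tau\langle\delta f_{\max}\rangle}=n_0\left[1-\frac{3(1-\lambda)+2\lambda(T_1+T_2)}{2\pi d}+O(d^{-2})\right].\tag{10}$$

*For the reflection at fixed $T_1<1$,*

$$\frac1{\tau\langle\delta f_{\max}\rangle}=2\sqrt3\left[1-\frac1{2\pi d}\left(\frac{19}{16}+T_2-\frac{T_1^2}{64(1-T_1)}\right)+O(d^{-2})\right].\tag{11}$$

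*For the reflection at $T_1=1$,*

$$\frac1{\tau\langle\delta f_{\max}\rangle}=n_0\left[1-\frac{1+2\lambda+T_2}{2\pi d}+O(d^{-2})\right].\tag{12}$$

The leading constants are classical consequences of Rice's theory [13]. The value $2\sqrt3$ belongs to a real Gaussian signal. The value $n_0$ belongs to the modulus of a complex one, and corresponds to the spacing $3.91/T_{60}$ of room acoustics, with $T_{60}$ the reverberation time. The expansion and its $1/d$ terms are the new part. They are proved in Subsections A–D.

### A. Distribution of the Amplitudes and Their Derivatives

Let $\Omega=\{\|Y\|\le\gamma^{1/10}\}$, which is contained in $\Omega_1$. Let $\omega(\mathbf a)\in[0,1]$ be continuous, equal to one for $|\mathbf a|\le\gamma^{1/10}$ and zero beyond twice this radius. The weight $1_\Omega\,\omega(\mathbf a(x))$ equals one throughout $W$, except with negligible probability.

We show that under this weight $\mathbf f=(F,F',F'')$ has a continuous density, supported in $|\mathbf f|\le C\gamma^{1/10}$, such that for every $J$

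$$\rho(\mathbf f)=\rho_0(\mathbf f)\Big[1+\sum_{j=1}^{J-1}\gamma^{-j/2}q_j(\mathbf f)\Big]+O(\gamma^{-J/2})\tag{13}$$

uniformly in $\mathbf f$ and $x\in W$. Here $\rho_0$ is a centred nondegenerate Gaussian. The $q_j$ are polynomials of parity $(-1)^j$, independent of $x$.

By (8), the region $|\xi|>\gamma^{1/10}$ is negligible in the Fourier inversion of (7). In the remaining region expand $\log\chi$, using $\sum_n\|\Xi_n\|^r\le C_r\gamma^{1-r/2}|\xi|^r$ for the remainder.

By (5), the term of degree $r$ in $\xi$ is $\gamma^{1-r/2}$ times a fixed form, plus $\gamma^{-r/2}$ times a form linear in $Y,\bar Y$ and their derivatives. For $r=1$ the fixed form cancels against the centring in (2). For $r=2$ it is negative definite. All other terms together are $O(\gamma^{-1/5})$.

Exponentiation and inversion therefore give an expansion of the form (13) for the conditional density of $\mathbf a$, with the stated parities. Its coefficients are polynomials in $Y,\bar Y$ and their derivatives, and its remainder is $O(\gamma^{-J/2}(1+\|Y\|)^{C_J})$. Lemma 1 averages the coefficients into series in $1/\gamma$, which preserves the parities.

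Finally, replace the three components of $\mathbf a$ belonging to $a$ (for $T$) or to $b_1$ (for $R$) by $\mathbf f$. This map has the form $\epsilon^{-1}\Theta(\epsilon\mathbf a)$, with $\Theta$ holomorphic and tangent to the identity at zero. On the support of $\omega$ it is a diffeomorphism, and $\epsilon|\mathbf a|^3\to0$. We may thus Taylor-expand its inverse and Jacobian inside the density. Parities are preserved because the map is odd under $(\epsilon,\mathbf a)\to(-\epsilon,-\mathbf a)$. Integrating out the other components costs a fixed power of $\gamma$ in the remainder, which is absorbed by starting from a larger $J$. This proves (13).

### B. Expansion of the Number of Maxima

Consider the Kac–Rice functional

$$\mathcal K[\rho]=\frac12\int\delta(u')\,|u''|\,\rho(\mathbf f)\,d^6\mathbf f.$$

For $u=|F|^2$ the delta function leaves a factor $1/|F|$, which is locally integrable in the plane. For both choices of $u$, therefore,

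$$|\mathcal K[\rho]|\le C\sup\,(1+|\mathbf f|)^8|\rho(\mathbf f)|.\tag{14}$$

On $\Omega$ the smooth curve $\mathbf a(x)$ has bounded one-point densities. By Bulinskaya's argument [14], it almost surely avoids the codimension-two set $u'=u''=0$ within the support of $\omega$. The weighted number of zeros of $u'$ is then the limit as $\delta\to0$ of

$$\frac1{2\delta}\int_W1_{\{|u'|<\delta\}}\,|u''|\,1_\Omega\,\omega\,dx.$$

These integrals are bounded by $CN$, since $u'$ is rational of degree $O(N)$. Dominated convergence and continuity of $\rho$ give the mean $2\int_W\mathcal K[\rho]\,dx$. By Lemma 2 and the Cauchy–Schwarz inequality, this differs negligibly from $\langle\mathcal N\rangle$.

Maxima and minima alternate. Their mean numbers differ only through the probability of a positive slope at the two ends of $W$. By (13) these two probabilities have the same expansion.

Hence $(\tau\langle\delta f_{\max}\rangle)^{-1}$ is given to all orders by applying $2\pi\mathcal K$ to the series (13). The remainder is controlled by (14), again with a larger $J$. Terms with odd $j$ vanish because $\mathcal K$ is invariant under $\mathbf f\to-\mathbf f$. This proves the expansion in integer powers of $1/d$. For (3) every estimate is uniform in $g_1,g_2\in[0,1]$.

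### C. Average Spacing of Transmission Maxima

A Gaussian times a polynomial is determined by its moments. Thus $q_1,q_2$ are the Edgeworth polynomials of the cumulants of $F$, computed from its Taylor expansion in $\epsilon$.

We express cumulants as kernels in time. Each field carries the transform $\int_0^\infty dt\,e^{(ix-1/2)t}$, and each barred field its conjugate, so that products become convolutions. The kernel of $\psi(y-x)$ is $e^{-iyt}$. By (2) and (5), the leading kernel of a cumulant of order $r\ge2$ is

$$\gamma^{1-r/2}\,c\;\delta\Big(\sum t_{\rm unbarred}-\sum t_{\rm barred}\Big).$$

Here $c$ is the joint cumulant of the corresponding entries of $v_nv_n^T$. For $b=b_1$ or $b_2$,

$$c_{aa}=1,\quad c_{bb}=2,\quad c_{aab}=2,\quad c_{bbb}=8,\quad c_{aaaa}=6,\quad c_{bbbb}=48.$$

We omit the delta function from now on. By (6), the only relevant effect of level fluctuations at order $1/\gamma$ comes from the conditional mean $Y/\sqrt\gamma$ of $b$. It adds $2t/\gamma$ to the kernel of $\langle b\bar b\rangle$.

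Cumulants of products are sums over connected partitions. Three rules fix the terms:

1. A block with only barred or only unbarred fields vanishes.
2. A factor of a product at time $t_i$ can pair with a single field at time $t_j$ only if $t_j<t_i$.
3. If $t_1+t_2=t_3+t_4$, exactly two of the four pairs with $i\in\{1,2\}$ and $j\in\{3,4\}$ satisfy $t_j<t_i$.

From (3), $F=a-\epsilon\sum_cg_c\,ab_c+O(\epsilon^2)$. Odd cumulants vanish by the symmetry $a\to-a$. As $\mathcal K$ ignores the phase of $F$, only cumulants with equally many barred and unbarred fields contribute at order $1/\gamma$. By rule 1 the cubic terms of $F$ do not enter these.

The covariance kernel is then $1+k_2t$, and the fourth cumulant has a constant kernel $k_4$, with

$$\begin{aligned}\gamma k_2&=\sum_c(8g_c^2-8g_c)=-2(T_1+T_2),\\ \gamma k_4&=6+\sum_c(16g_c^2-16g_c)=6-4(T_1+T_2).\end{aligned}\tag{15}$$

The terms in $g_c^2$ come from two products $ab_c$ joined by $c_{bb}$, with weight $2\epsilon^2g_c^2$. This occurs once in $k_2$ and, by rule 3, twice in $k_4$. The terms in $g_c$ come from one product and $c_{aab}$, with weight $-2\epsilon g_c/\sqrt\gamma$. This occurs twice in $k_2$ and four times in $k_4$.

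To first order, $k_2$ replaces the decay $e^{-t}$ by $e^{-(1-k_2)t}$, which only rescales the frequency and the amplitude. Therefore

$$2\pi\mathcal K=2\pi\mathcal K[\rho_0]\,(1+k_2+\mu k_4)+O(\gamma^{-2})\tag{16}$$

with a universal number $\mu$.

We find $\mu$ from a solvable process whose cumulants have the same form. Take $F=f_1e^{\sigma f_2}$, where $f_1,f_2$ are independent circular Gaussian fields with kernel 1. The rules above give $k_2=\sigma^2$ and $k_4=2\sigma^2$ to leading order. Given $f_2$ the process is Gaussian, so its density can be expanded in $\sigma$ in the norm (14). Its count therefore changes by the factor $1+(1+2\mu)\sigma^2$.

We now compute this factor directly. At a fixed point,

$$f_1=z_0,\qquad f_1'=i(z_0-z_1),\qquad f_1''=-2(z_0-2z_1+z_2),$$

with independent standard complex Gaussians $z_k$. The ratios $z_1/z_0=p+i\eta$ and $z_2/z_0=s+i\tilde s$ have density $2\pi^{-2}(1+p^2+\eta^2+s^2+\tilde s^2)^{-3}$. With $m=(p^2+2p-1)/2$,

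$$(\log|f_1|)'=\eta,\qquad(\log|f_1|)''=2(m-s)-\eta^2.$$

The factor $e^{\sigma f_2}$ shifts these derivatives by independent centred Gaussians $\theta_1,\theta_2$, of variances $\sigma^2$ and $12\sigma^2$. Put $A=1+p^2$. Integration over $\eta,\tilde s,s$ gives

$$2\pi\mathcal K=\Big\langle\int G\big(A+\theta_1^2,\ m-\tfrac12\theta_1^2+\tfrac12\theta_2\big)\,dp\Big\rangle,$$

$$G(A,m)=\frac32\int\frac{|s-m|\,ds}{(A+s^2)^{5/2}}=\frac{A+2m^2}{A^2\sqrt{A+m^2}}.$$

To order $\sigma^2$, with subscripts denoting partial derivatives,

$$2\pi\mathcal K=\int G\,dp+\sigma^2\int\big(G_A-\tfrac12G_m+\tfrac32G_{mm}\big)\,dp.\tag{17}$$

Set $w=p+1$ and $P=4(A+m^2)=w^4-8w+12$. Differentiation in $w$ verifies

$$\begin{aligned}
G&=\frac{6(w^2+2)}{P^{3/2}}-\Big[\frac{2wm}{A\sqrt P}\Big]',\\
G_A-\tfrac12G_m&=-\frac{3w^2+4w+10}{P^{3/2}}+\Big[\frac{2wm-pA}{A^2\sqrt P}\Big]',\\
\tfrac32G_{mm}&=\frac{2(3w^2+8w+20)}{3P^{3/2}}+\frac23\Big[\frac{w^3+2w^2+4w-6}{P^{3/2}}\Big]',\\
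0&=\frac{12(w^2-2w)}{P^{3/2}}+\Big[\frac{w^2}{\sqrt P}\Big]'.
\end{aligned}$$

Each bracket has equal limits at $\pm\infty$. The last line gives $I_2=2I_1$. The two integrals in (17) are thus $n_0$ and $\frac23(5I_0-I_1)=\lambda n_0$. Hence $\mu=-(1-\lambda)/2$, and inserting (15) into (16) proves (10).

As a check, (15) at a single frequency agrees with Eqs. (79) and (80) of [5] at the band centre, averaged over the phase, with their $2\pi\Xi$ equal to $\gamma+T_1+T_2$.

### D. Average Spacing of Reflection Maxima

For $T_1<1$, (4) gives

$$F=b_1+\epsilon(\alpha b_1^2-g_2a^2)+\tfrac13\epsilon^2\alpha(1+4\alpha)b_1^3+\dots$$

The omitted cubic terms contain $a^2$ and do not contribute at order $1/\gamma$. The three rules give the following kernels.

| Cumulant | Kernel |
|---|---|
| $F\bar F$ | $2+(2+32\alpha+32\alpha^2-8g_2+8g_2^2)\,t/\gamma$ |
| $FF\bar F$ | $(8+16\alpha)/\sqrt\gamma$ |
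| $FF\bar F\bar F$ | $(48+256\alpha+256\alpha^2)/\gamma$ |
| $FFF\bar F$ | $[48+192\alpha+64\alpha(1+4\alpha)]/\gamma$ |

In the last two rows, one square joined to $c_{bbb}$ has weight $64\alpha/\gamma$. It occurs four and three times, respectively. Two squares have weight $128\alpha^2/\gamma$ and occur twice in the third row. The cubic term enters only the last row.

The two fourth-order kernels coincide. Put $\beta=\alpha(1+\alpha)=T_1^2/[16(1-T_1)]$. Then $F/\sqrt2$ has covariance kernel $1+k_2t$ and constant third- and fourth-order kernels $k_3,k_4$, where

$$\gamma k_2=1+16\beta-T_2,\qquad\gamma k_3^2=8+32\beta,\qquad\gamma k_4=12+64\beta.\tag{18}$$

Let $K_{ij}$ be the standardized joint cumulant of $i$ copies of $u'$ and $j$ copies of $u''$. For $i+j=3,4$ the kernels are constant, so to leading order

$$K_{ij}=k_{i+j}\frac{M_{ij}}{M_{20}^{i/2}M_{02}^{j/2}},\qquad M_{ij}=\frac1{2\pi}\int h_1^ih_2^j\,dy.$$

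Here $h_1,h_2$ are proportional to the first two derivatives of $\operatorname{Re}\psi$, and their signs will not matter. With $2y=\tan\varphi$ we may take $h_1=\cos^2\varphi\sin2\varphi$ and $h_2=\cos^3\varphi\cos3\varphi$. Then $M_{ij}=0$ for odd $i$, $M_{21}=0$, and

$$M_{20}=\tfrac1{16},\quad M_{02}=\tfrac3{64},\quad M_{03}=\tfrac{63}{2048},\quad M_{40}=\tfrac9{512},\quad M_{22}=\tfrac{11}{2048},\quad M_{04}=\tfrac{117}{4096}.$$

The Gaussian value of $2\pi\mathcal K$ is $\sqrt{\langle u''^2\rangle/\langle u'^2\rangle}=2\sqrt3$. Integrating the Edgeworth terms against $\delta(u')|u''|$ gives the relative correction

$$k_2+\frac{K_{40}}8-\frac{K_{22}}4-\frac{K_{04}}{24}+\frac{K_{03}^2}{24}=k_2-\frac7{16}k_4+\frac{49}{128}k_3^2.$$

By (18) this equals $(\beta/4-19/16-T_2)/\gamma$, which proves (11).

For $T_1=1$, $F$ has the same quadratic part with $\alpha=-1/2$. The first three rows of the table still apply and give $k_3=0$, $\gamma k_2=-3-T_2$ and $\gamma k_4=-4$. Since $u=|F|^2$, the last row is irrelevant, and (16) yields (12). This completes the proof of the theorem. ∎

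### E. Comparison with Published Measurements

A measured decay time includes the loss through the antennas. We identify it with the loaded time $\tau_L$, defined by $1/\tau_L=1/\tau+(T_1+T_2)\Delta_f$. Equation (10) becomes

$$\frac1{\langle\delta f_{\max}\rangle}=n_0\tau_L\big[1-B\tau_L\Delta_f+O(d^{-2})\big],\tag{19}$$

$$B=3(1-\lambda)-(1-2\lambda)(T_1+T_2)\approx2.63-0.75\,(T_1+T_2).$$

Since $B>0$, the first-order correction always widens the spacing, and most of all for weak coupling.

Table I applies (19) to the weakly coupled band of [1]. In its first two rows the discrepancy falls from 33% and 24% of the measured value to 7% and 2%.

**Table I.** Spacing of transmission maxima in kHz for the 3–3.5 GHz band of [1], with $\Delta_f=225$ kHz and $T_1+T_2\approx0.09$.

| $d$ | $\tau_L$ (ns) | Measured [1] | $(2\sqrt3\,\tau_L)^{-1}$ | Eq. (19) |
|---|---|---|---|---|
| 1.1 | 663 | 646 | 435 | 691 |
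| 1.5 | 467 | 816 | 618 | 830 |
| 4.0 | 176 | 1936 | 1640 | 1791 |
| 5.2 | 135 | 2397 | 2138 | 2275 |
| 8.4 | 84 | 3420 | 3437 | 3544 |
| 8.4 | 84 | 3997 | 3437 | 3544 |

This comparison is only indicative, because the theorem gives no numerical error bound at $d\approx1$. Expanding the spacing instead of its inverse, for instance, gives 590 and 770 kHz in the first two rows. The last two rows have the same listed decay time and show the experimental scatter. In the other bands of [1] the correction is about 4% or less, comparable to the scatter there.

## V. Conclusion

For a chaotic chamber with uniform absorption, the densities of transmission and reflection maxima have complete expansions in the inverse overlap, beginning with (10)–(12). Inverting (19) gives the quality factor at frequency $f$ from the mean count:

$$Q=2\pi f\tau_0\big[1+B\tau_0\Delta_f+O(d^{-2})\big],\qquad\tau_0=\frac1{n_0\langle\delta f_{\max}\rangle}.$$

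The relation used in [1] has a bias of about 2% at infinite overlap and a further bias of order $1/d$. The formula above removes both, using only the mode spacing and the antenna couplings. The regime $d\ll1$ and losses through a few strongly coupled apertures are not covered.
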